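\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\overline{\mathbb{C}^{+}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The resolvent estimate for large potentials]
{A short proof of the resolvent estimate for large potential
perturbations of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J10, 35P25, 35Q41}
\keywords{Magnetic Schr\"odinger operator; Resolvent estimates;
Limiting absorption principle; Carleman estimates}

\begin{document}

\begin{abstract}
  We give a short proof of D'Ancona's uniform resolvent estimate, in
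  homogeneous Agmon--H\"ormander norms, for the operator
  \begin{equation*}
    L=-(\partial+iA)^{2}+V
  \end{equation*}
  on $\R^{n}$, $n\ge3$, where $A,V$ may be large and singular at the
  origin.

  One virial identity with an explicit bounded weight covers all
  frequencies away from zero, so that no theorem on embedded
  eigenvalues or unique continuation is needed. The argument also
  dispenses with the hypothesis on the magnetic field and with the
  extra power decay of the potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge3$, $A:\R^{n}\to\R^{n}$ and $V:\R^{n}\to\R$. This note
concerns the resolvent $R(z)=(L-z)^{-1}$ of the magnetic
Schr\"odinger operator
\begin{equation}\label{eq:L}
  L=-(\partial+iA)^{2}+V=-\Delta+P,
  \qquad
  Pv=-2iA\cdot\partial v+(V-i\,\partial\cdot A+|A|^{2})v,
\end{equation}
where $\partial\cdot A$ is the divergence of $A$. D'Ancona
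\cite{DAncona} proved that $R(z)$ obeys the same scale invariant
estimate as the free resolvent, with no smallness condition on the
potentials. Our purpose is to give a simpler proof of his theorem.

Put $C_{j}=\{2^{j}\le|x|<2^{j+1}\}$, and write $a\in\ell^{1}L^{\infty}$
if $\sum_{j\in\mathbb{Z}}\|a\|_{L^{\infty}(C_{j})}<\infty$. We work
under the following hypothesis.

\medskip
\textbf{Assumption (L$_{0}$)}.
The potentials satisfy
\begin{equation}\label{eq:ass}
  |x|A\in\ell^{1}L^{\infty},
  \qquad
  |x|^{2}(V-i\,\partial\cdot A)\in\ell^{1}L^{\infty}.
\end{equation}
With domain $H^{2}(\R^{n})$, the operator $L$ is selfadjoint and
$L\ge0$. There is no resonance at $0$.
\medskip

Resonances are understood exactly as in \cite{DAncona}:

\begin{definition}[Resonance]\label{def:res}
  $L$ has a \emph{resonance} at $0$ if the equation $Lv=0$ admits a
  solution $v\ne0$ in $H^{2}_{loc}(\R^{n}\setminus0)\cap H^{1}_{loc}$
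  such that, for all sufficiently small $\sigma>0$,
  \begin{equation}\label{eq:res}
    |x|^{\frac n2-2-\sigma}v\in L^{2},
    \qquad
    |x|^{\frac n2-1-\sigma}\partial v\in L^{2}.
  \end{equation}
\end{definition}

\begin{theorem}[Resolvent estimate]\label{the:main}
  Let Assumption (L$_{0}$) hold. For $z\in\mathbb{C}\setminus\R$ the
  operator $R(z)$ extends from $L^{2}\cap\dot Y^{*}$ to $\dot Y^{*}$,
  and
  \begin{equation}\label{eq:main}
    \|R(z)f\|_{\dot X}+|z|^{\frac12}\|R(z)f\|_{\dot Y}
    +\|\partial R(z)f\|_{\dot Y}\le C\|f\|_{\dot Y^{*}}
  \end{equation}
  with $C$ independent of $z$. For all $\lambda\in\R$ and
  $f\in\dot Y^{*}$ the limits
  $R(\lambda\pm i0)f=\lim_{\epsilon\downarrow0}R(\lambda\pm i\epsilon)f$
  exist in the norm of $\dot X$, and they satisfy \eqref{eq:main} with
  $z=\lambda$.
\end{theorem}

The norms, homogeneous variants of those in \cite{AH}, are
\begin{equation*}
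  \|v\|_{\dot X}^{2}=\sup_{\rho>0}\frac1{\rho^{2}}\int_{|x|=\rho}|v|^{2}dS,
  \quad
  \|v\|_{\dot Y}^{2}=\sup_{\rho>0}\frac1\rho\int_{|x|<\rho}|v|^{2}dx,
  \quad
  \|f\|_{\dot Y^{*}}=\sum_{j\in\mathbb{Z}}2^{j/2}\|f\|_{L^{2}(C_{j})}.
\end{equation*}
Thus $\int|fv|\lesssim\|f\|_{\dot Y^{*}}\|v\|_{\dot Y}$, and
$C_{c}^{\infty}$ is dense in $\dot Y^{*}$.

In place of \eqref{eq:ass}, Assumption (L) of \cite{DAncona} asks that
$w|x|A$ and $w|x|^{2}(V-i\,\partial\cdot A)$ be bounded, where
$w=\bra{\log|x|}^{\mu}\bra{x}^{\delta}$, $\mu>1$, $\delta>0$. It also
contains a bound on the tangential magnetic field and a fractional
Sobolev condition on $A$. Since $1/w\in\ell^{1}L^{\infty}$,
Assumption (L) implies (L$_{0}$). Hence Theorem \ref{the:main} contains
the resolvent estimate and the limiting absorption principle of
\cite{DAncona}. The smoothing and Strichartz estimates of that paper are
applications of the resolvent estimate, and we do not repeat their
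derivation.

The idea of the proof is as follows. Write $r=|x|$, conjugate
$\Delta+k^{2}$ by a radial weight $e^{\phi}$ with $\phi'=\psi\ge0$, and
apply the virial identity. This produces a positive term with
coefficient $r\psi$ and an error with coefficient $r\psi'$. The former
absorbs a large perturbation wherever $r\psi$ is large. The latter is
harmless as long as $|r\psi'|\le k/4$. For $k\ge k_{0}>0$ we therefore
take
\begin{equation*}
  \psi(r)=\tfrac14k_{0}\log_{+}(r_{0}/r).
\end{equation*}
As $r_{0}\to\infty$, $r\psi$ becomes large on any given ring, and outside
a suitable ring the potentials are small anyway. For fixed $r_{0}$ the
function $\phi$ is bounded, so the weight can be dropped at the end. The
same computation with $\psi=0$ gives the free estimate. What remains is a
neighbourhood of $z=0$, which is handled by compactness.

\begin{remark}\label{rem:compare}
  The proof in \cite{DAncona} treats large frequencies by magnetic
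  Morawetz identities and bounded frequencies by Fredholm theory. The
  second part requires a radiation estimate, followed by the theorem of
  Koch and Tataru \cite{KT} on the absence of embedded eigenvalues. Here
  \begin{itemize}
    \item the magnetic identities, the radiation estimate, the theorem
    of \cite{KT} and the free resolvent estimate are all replaced by
    Lemma \ref{lem:key} and its consequences in Section \ref{sec:large};
    \item the potentials are never differentiated in the course of the
    proof, which is why the magnetic field does not appear;
    \item the only outside tools are Hardy's inequality, interior
    elliptic regularity, Rellich's compactness theorem and the $L^{2}$
    Stein--Weiss inequality \eqref{eq:SW}.
  \end{itemize}
  Near $z=0$ we stay close to \cite{DAncona}. The use of $PR_{0}(z)$ as
  a compact operator on $\dot Y^{*}$, and that of \eqref{eq:SW}, are
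  taken from there. A Neumann series replaces the iteration that needed
  $\delta>0$.
\end{remark}

We end with the origin of the method and some related work. Energy
functionals on spheres go back to Kato \cite{Kato}. Virial identities
with exponential weights were used to exclude positive eigenvalues in
\cite{FHHH}. The truncated multiplier $\min(r,\rho)\partial_{r}$, and the
use of energy identities to control $\Im z$, are as in Perthame and Vega
\cite{PV}. The computation in Lemma \ref{lem:key} follows the pattern of
Cardoso and Vodev \cite{CV} and especially of Datchev \cite{Datchev},
whose Carleman weight is also constant outside a ball; see also
\cite{RT}, and \cite{Shapiro} for electric potentials singular at the
origin.

Large magnetic potentials were treated by other methods in
\cite{EGS,Zubeldia}, and under dyadic summability conditions at infinity
in \cite{MMT}. The idea of absorbing them into a global Carleman estimate
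is found in Vodev \cite{Vodev}, and was developed in \cite{MPS}. These
two papers concern high frequencies. Larra\'in-Hubach, Shapiro and Vodev
reach all frequencies away from zero, see \cite[Theorem 4.1]{LSV}. The
estimates in \cite{Vodev,MPS,LSV} are for bounded potentials and weights
$\bra{x}^{-s}$, $s>1/2$, so they do not give \eqref{eq:main}. On the
other hand they allow slower decay and need no bound on
$\partial\cdot A$, so Theorem \ref{the:main} does not contain them. What
we add to the method is the explicit weight above and the scale
invariant form \eqref{eq:key} of the Carleman inequality, whose constant
depends only on $n$.

\section{The resolvent estimate away from zero frequency}
\label{sec:large}

For $k\ge0$ we use the pointwise notation
\begin{equation*}
  D_{k}v=|\partial v|+(k+r^{-1})|v|,
  \qquad r=|x|.
\end{equation*}
By Hardy's inequality,
$\|D_{0}v\|_{L^{2}}\lesssim\|\partial v\|_{L^{2}}$ on $H^{1}$. For
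$v\in H^{1}_{loc}$ the divergence theorem gives
\begin{equation*}
  \rho\int_{|x|=\rho}|v|^{2}dS
  =\int_{|x|<\rho}\partial\cdot(x|v|^{2})
  \le n\rho^{2}\int_{|x|<\rho}(D_{0}v)^{2}.
\end{equation*}
Hence a single quantity controls the left side of \eqref{eq:main}:
\begin{equation}\label{eq:single}
  \|v\|_{\dot X}+k\|v\|_{\dot Y}+\|\partial v\|_{\dot Y}
  \lesssim\|D_{k}v\|_{\dot Y}.
\end{equation}

Let $b=2r|A|+r^{2}\,\bigl|V-i\,\partial\cdot A+|A|^{2}\bigr|$ and
$b_{j}=\|b\|_{L^{\infty}(C_{j})}$. Hypothesis \eqref{eq:ass} is used only
through
\begin{equation}\label{eq:P}
  |Pv|\le\frac br\,D_{0}v,
  \qquad
  \sum_{j\in\mathbb{Z}}b_{j}<\infty.
\end{equation}
In particular $b$ is bounded and tends to $0$ as $r\to0$ and as
$r\to\infty$. Moreover
\begin{equation}\label{eq:PY}
  \|Pv\|_{\dot Y^{*}}
  \le\sum_{j\in\mathbb{Z}}b_{j}\,2^{-j/2}\|D_{0}v\|_{L^{2}(C_{j})}
  \lesssim\|D_{0}v\|_{\dot Y},
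\end{equation}
and for any function $G\ge0$
\begin{equation}\label{eq:ring}
  \int_{C_{j}}\frac br\,G\le
  2b_{j}\cdot\frac1{2^{j+1}}\int_{|x|<2^{j+1}}G.
\end{equation}

The result of this section does not use the absence of a resonance.

\begin{theorem}[Resolvent estimate away from zero]\label{the:large}
  Assume \eqref{eq:ass}, and let $L\ge0$ be selfadjoint with domain
  $H^{2}$. Given $k_{0}>0$ there is $C$ such that, for all $v\in H^{2}$
  and all $z\in\mathbb{C}$ with $k:=|z|^{1/2}\ge k_{0}$, we have
  $D_{k}v\in\dot Y$ and
  \begin{equation}\label{eq:large}
    \|D_{k}v\|_{\dot Y}\le C\|(L-z)v\|_{\dot Y^{*}}.
  \end{equation}
  For $L=-\Delta$ this holds for all $z\in\mathbb{C}$, with $C$
  depending only on $n$.
\end{theorem}

Real values of $z$ are allowed, so the absence of positive eigenvalues
is a special case.

\subsection{The weighted virial identity}

Given $\eta\ge0$ and $r_{0}>0$, define
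\begin{equation*}
  \psi(r)=\eta\log_{+}\frac{r_{0}}r,
  \qquad
  \phi(r)=\int_{0}^{r}\psi(s)\,ds,
  \qquad
  Tv=\partial_{r}v+\Bigl(\psi+\frac{n-1}{2r}\Bigr)v,
\end{equation*}
where $\log_{+}=\max(\log,0)$. Then $\psi=0$ for $r\ge r_{0}$, and
\begin{equation}\label{eq:weight}
  |r\psi'|\le\eta,
  \qquad
  0\le r\psi\le\phi\le\eta r_{0},
  \qquad
  |Tv|\le(n+\eta r_{0})D_{0}v.
\end{equation}

\begin{lemma}\label{lem:key}
  Let $v\in C_{c}^{\infty}(\R^{n})$, $k\ge4\eta$, and set
  $G=e^{2\phi}\bigl[(D_{k}v)^{2}+(1+r\psi)|Tv|^{2}\bigr]$. Then
  \begin{equation}\label{eq:key}
    \int_{|x|<\rho}G\le
    c_{0}\int_{\R^{n}}\min(r,\rho)\,e^{2\phi}\,|(\Delta+k^{2})v|\,|Tv|
    \qquad\text{for all }\rho\ge r_{0},
  \end{equation}
  where $c_{0}$ depends only on $n$.
\end{lemma}

\begin{proof}
  In this proof $\|\cdot\|$ and $(\cdot,\cdot)$ refer to
  $L^{2}(\mathbb{S}^{n-1})$. We regard
  \begin{equation*}
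    u=e^{\phi}r^{\frac{n-1}2}v,
    \qquad
    q=e^{\phi}r^{\frac{n-1}2}(\Delta+k^{2})v
  \end{equation*}
  as functions of $r$ with values in that space. Note that
  $u'=e^{\phi}r^{\frac{n-1}2}Tv$. Let
  \begin{equation*}
    \Lambda=-\Delta_{\mathbb{S}^{n-1}}+\tfrac14(n-1)(n-3)
    \ge-\Delta_{\mathbb{S}^{n-1}}\ge0.
  \end{equation*}
  In polar coordinates
  $q=(\partial_{r}-\psi)^{2}u+k^{2}u-r^{-2}\Lambda u$, that is,
  \begin{equation}\label{eq:ode}
    u''+(k^{2}+\psi^{2}-r^{-2}\Lambda)u=2\psi u'+\psi'u+q.
  \end{equation}
  Consider the two quantities
  \begin{equation*}
    E_{\pm}(r)=\|u'\|^{2}+(k^{2}+\psi^{2})\|u\|^{2}
    \pm r^{-2}(\Lambda u,u).
  \end{equation*}
  They are locally Lipschitz on $(0,\infty)$ and vanish for large $r$.
  They are bounded near $0$, since $n\ge3$ gives $u=O(r)$,
  $\Lambda u=O(r)$ and $u'=O(1)$. By \eqref{eq:ode},
  \begin{equation*}
    E_{-}'=2r^{-3}(\Lambda u,u)+4\psi\|u'\|^{2}
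    +2\psi'\,\Re(u,u'+\psi u)+2\Re(q,u').
  \end{equation*}
  For $r>\rho$ we have $\psi=0$, hence
  $(\rho E_{-})'\ge-2\rho|(q,u')|$. For $r<\rho$ we use instead
  \begin{equation*}
    (rE_{-})'=E_{+}+4r\psi\|u'\|^{2}
    +2r\psi'\,\Re(u,u'+\psi u)+2r\Re(q,u').
  \end{equation*}
  Since $|r\psi'|\le k/4$, the third term on the right has modulus at
  most
  \begin{equation*}
    \tfrac12k\|u\|\bigl(\|u'\|+\psi\|u\|\bigr)
    \le\tfrac14\bigl(\|u'\|^{2}+(2k^{2}+\psi^{2})\|u\|^{2}\bigr)
    \le\tfrac12E_{+}.
  \end{equation*}
  The derivative of $\min(r,\rho)E_{-}$ has integral zero on
  $(0,\infty)$, and therefore
  \begin{equation}\label{eq:polar}
    \int_{0}^{\rho}\bigl(\tfrac12E_{+}+4r\psi\|u'\|^{2}\bigr)dr
    \le2\int_{0}^{\infty}\min(r,\rho)\,|(q,u')|\,dr.
  \end{equation}

  It remains to return to $v$. Splitting $\partial v$ into its radial
  and angular parts, we find
  \begin{equation*}
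    \int_{|x|=r}e^{2\phi}|\partial v|^{2}dS
    \le\bigl\|u'-\bigl(\psi+\tfrac{n-1}{2r}\bigr)u\bigr\|^{2}
    +r^{-2}(\Lambda u,u).
  \end{equation*}
  Thus
  $\int_{|x|=r}G\,dS\le C(n)(E_{+}+r\psi\|u'\|^{2}+r^{-2}\|u\|^{2})$.
  As $u(0)=0$, the one dimensional Hardy inequality gives
  $\int_{0}^{\rho}r^{-2}\|u\|^{2}\le4\int_{0}^{\rho}\|u'\|^{2}
  \le4\int_{0}^{\rho}E_{+}$. So \eqref{eq:polar} implies \eqref{eq:key}.
\end{proof}

When $\eta=0$ the weight does not depend on $r_{0}$, so every $\rho>0$
and $k\ge0$ is allowed. Dividing \eqref{eq:key} by $\rho$ we obtain,
with $c_{1}$ depending only on $n$,
\begin{equation}\label{eq:free}
  \|D_{k}v\|_{\dot Y}^{2}\le c_{1}\int|(\Delta+k^{2})v|\,D_{k}v,
  \qquad v\in C_{c}^{\infty},\quad k\ge0.
\end{equation}

\subsection{The potential terms}

We show that \eqref{eq:free} survives the perturbation:
\begin{equation}\label{eq:pert}
  \|D_{k}v\|_{\dot Y}^{2}\lesssim\int|(L-k^{2})v|\,D_{k}v,
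  \qquad v\in H^{2},\quad k\ge k_{0}.
\end{equation}
In the rest of this section, implicit constants depend only on $n$, $b$
and $k_{0}$.

Take $\eta=k_{0}/4$ and $r_{0}=2^{J}$, and put
\begin{equation*}
  \alpha=\Bigl\|\frac b{\sqrt{1+r\psi}}\Bigr\|_{L^{\infty}},
  \qquad
  \beta=2\sum_{|j|\ge J}b_{j}.
\end{equation*}
Both tend to $0$ as $J\to\infty$. This is clear for $\beta$. As for
$\alpha$, given $\epsilon>0$ we have $b\le\epsilon$ outside some ring
$0<r_{1}\le r\le r_{2}$, while on that ring
$r\psi\ge\eta r_{1}\log(2^{J}/r_{2})\to\infty$. We fix an integer
$J\ge1$ such that
\begin{equation*}
  c_{0}(\alpha+\beta)\le\tfrac12,
  \qquad
  c_{1}\beta\le\tfrac12.
\end{equation*}

Let $v\in C_{c}^{\infty}$ and $h=(L-k^{2})v$, so that
$(\Delta+k^{2})v=Pv-h$. Since $D_{k}v=O(1/r)$ has compact support and
$n\ge3$, both $\|D_{k}v\|_{\dot Y}$ and
\begin{equation*}
  M:=\sup_{\rho\ge r_{0}}\frac1\rho\int_{|x|<\rho}G
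\end{equation*}
are finite. From \eqref{eq:P} and the definition of $G$ we have
$e^{2\phi}|Pv||Tv|\le b\,r^{-1}(1+r\psi)^{-1/2}G$. Hence for
$\rho\ge r_{0}$, by \eqref{eq:ring},
\begin{equation*}
  \frac1\rho\int\min(r,\rho)\,e^{2\phi}|Pv||Tv|
  \le\frac\alpha\rho\int_{|x|<\rho}G+\int_{|x|\ge r_{0}}\frac br\,G
  \le(\alpha+\beta)M.
\end{equation*}
Lemma \ref{lem:key} now gives
$M\le\frac12M+c_{0}\int e^{2\phi}|h||Tv|$, and by \eqref{eq:weight}
\begin{equation}\label{eq:M}
  M\lesssim\int|h|\,D_{k}v.
\end{equation}

To include the radii $\rho<r_{0}$ we apply \eqref{eq:free}. On the rings
with $|j|\ge J$ we use \eqref{eq:ring} for the function $(D_{k}v)^{2}$.
The other rings lie in $\{r_{0}^{-1}\le r<r_{0}\}$, and there we use
$(D_{k}v)^{2}\le G$. This yields
\begin{align*}
  \|D_{k}v\|_{\dot Y}^{2}
  &\le c_{1}\int|h|\,D_{k}v+c_{1}\int\frac br\,(D_{k}v)^{2}\\
  &\le c_{1}\int|h|\,D_{k}v+c_{1}\beta\|D_{k}v\|_{\dot Y}^{2}
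  +c_{1}\|b\|_{L^{\infty}}r_{0}^{2}M.
\end{align*}
Together with \eqref{eq:M}, this proves \eqref{eq:pert} for
$v\in C_{c}^{\infty}$.

Finally, $L:H^{2}\to L^{2}$ is bounded by the closed graph theorem, and
$v\mapsto D_{k}v$ is continuous from $H^{1}$ to $L^{2}$. Passing to the
limit for each fixed radius in the $\dot Y$ norm, we extend
\eqref{eq:free} and \eqref{eq:pert} to all $v\in H^{2}$. Their right
sides are finite, so $D_{k}v\in\dot Y$ for every $v\in H^{2}$ and
$k\ge0$.

\subsection{Conclusion}

Let $0\ne v\in H^{2}$, $f=(L-z)v$ and $k^{2}=|z|$. Here $\|\cdot\|$ and
$(\cdot,\cdot)$ refer to $L^{2}(\R^{n})$. Since
$(L-k^{2})v=f+(z-k^{2})v$, we must estimate the contribution of the last
term to \eqref{eq:pert}.

The number $t=(Lv,v)/\|v\|^{2}$ is nonnegative, so
$|z-k^{2}|\le|z-t|+\bigl|t-|z|\bigr|\le2|z-t|$. As
$(f,v)=(t-z)\|v\|^{2}$, this means
\begin{equation}\label{eq:en1}
  |z-k^{2}|\,\|v\|^{2}\le2|(f,v)|.
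\end{equation}
Next, $b/r\le\epsilon/r+C_{\epsilon}$ for every $\epsilon>0$. Hence
\eqref{eq:P} and Hardy's inequality give
$|(Pv,v)|\le\frac12\|\partial v\|^{2}+C\|v\|^{2}$. From the identity
$\|\partial v\|^{2}=(f,v)+z\|v\|^{2}-(Pv,v)$ and $k\ge k_{0}$ we deduce
\begin{equation*}
  \|D_{k}v\|^{2}\lesssim|(f,v)|+k^{2}\|v\|^{2}.
\end{equation*}
We multiply by $|z-k^{2}|$, which is at most $2k^{2}$, and use
\eqref{eq:en1}:
\begin{equation}\label{eq:en2}
  |z-k^{2}|\,\|D_{k}v\|^{2}\lesssim k^{2}|(f,v)|.
\end{equation}
The geometric mean of \eqref{eq:en1} and \eqref{eq:en2} is
\begin{equation*}
  |z-k^{2}|\,\|v\|\,\|D_{k}v\|\lesssim k|(f,v)|\le\int|f|\,D_{k}v.
\end{equation*}
Thus \eqref{eq:pert} gives
$\|D_{k}v\|_{\dot Y}^{2}\lesssim\int|f|\,D_{k}v
\lesssim\|f\|_{\dot Y^{*}}\|D_{k}v\|_{\dot Y}$, which is
\eqref{eq:large}. If $P=0$ we use \eqref{eq:free} in place of
\eqref{eq:pert}. Then the condition $k\ge k_{0}$ is never needed, and
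the constants depend only on $n$. Theorem \ref{the:large} is proved.

\section{The resolvent estimate near zero frequency}\label{sec:small}

Complex conjugation changes $A$ into $-A$ and preserves (L$_{0}$), so it
is enough to consider $z$ in $\Cp=\{\Im z\ge0\}$.

Let $R_{0}(z)=(-\Delta-z)^{-1}$. By the last statement of Theorem
\ref{the:large}, for $\Im z>0$ this operator extends from
$L^{2}\cap\dot Y^{*}$ to $\dot Y^{*}$, and
$v=R_{0}(z)g\in H^{1}_{loc}$ satisfies
\begin{equation}\label{eq:R0}
  (-\Delta-z)v=g,
  \qquad
  \|D_{k}v\|_{\dot Y}\le C(n)\|g\|_{\dot Y^{*}},
  \qquad k=|z|^{1/2}.
\end{equation}
We recall how the boundary values are obtained. For
$g\in C_{c}^{\infty}$ and $t\ge0$ one has
$|e^{it\Delta}g|\lesssim(1+t+r)^{-n/2}$. Indeed, $e^{it\Delta}g$ is
bounded in the Schwartz class for $t\le1$, while for $t\ge1$ its modulus
is $(4\pi t)^{-n/2}|\widehat{g_{t}}(x/2t)|$, with
$g_{t}=e^{i|x|^{2}/4t}g$ bounded in the Schwartz class. It follows that
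\begin{equation*}
  \|e^{it\Delta}g\|_{\dot X}
  \lesssim\|r^{\frac{n-3}2}e^{it\Delta}g\|_{L^{\infty}}
  \lesssim(1+t)^{-3/2}.
\end{equation*}
So $R_{0}(z)g=i\int_{0}^{\infty}e^{itz}e^{it\Delta}g\,dt$ extends to a
continuous $\dot X$--valued function on $\Cp$. By density,
\eqref{eq:R0} and \eqref{eq:single},
\begin{equation}\label{eq:cont}
  (z,g)\mapsto R_{0}(z)g
  \quad\text{extends to a continuous map}\quad
  \Cp\times\dot Y^{*}\to\dot X.
\end{equation}
Taking weak limits in $H^{1}_{loc}$, we see that \eqref{eq:R0} holds on
all of $\Cp$. For $g\in C_{c}^{\infty}$, letting $z=i\epsilon\to0$ on the
Fourier side shows that $R_{0}(0)g$ is the Newton potential
$c_{n}|x|^{2-n}*g$.

Now define
\begin{equation*}
  K(z)=PR_{0}(z),\qquad z\in\Cp.
\end{equation*}
By \eqref{eq:PY} and \eqref{eq:R0} these operators are uniformly bounded
on $\dot Y^{*}$, and $(L-z)R_{0}(z)=I+K(z)$.

\begin{lemma}\label{lem:compact}
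  Let $z_{m}\to z$ in $\Cp$ and let $g_{m}$ be bounded in $\dot Y^{*}$.
  Then $K(z_{m})g_{m}$ has a subsequence which converges in
  $\dot Y^{*}$. If $g_{m}\to g$ in $\dot Y^{*}$, then
  $K(z_{m})g_{m}\to K(z)g$.
\end{lemma}

\begin{proof}
  Let $v_{m}=R_{0}(z_{m})g_{m}$. By \eqref{eq:R0} and interior
  regularity, $v_{m}$ is bounded in $H^{2}_{loc}(\R^{n}\setminus0)$. By
  Rellich's theorem, a subsequence converges in $H^{1}(C_{j})$ for every
  $j$. Apply \eqref{eq:PY} to $v_{m}-v_{l}$ along this subsequence. Each
  term of the sum tends to $0$ as $m,l\to\infty$ and is bounded by
  $Cb_{j}$, so $Pv_{m}$ is a Cauchy sequence in $\dot Y^{*}$.

  If $g_{m}\to g$, then $v_{m}\to R_{0}(z)g$ by \eqref{eq:cont}. Hence
  every subsequence of $Pv_{m}$ has a further subsequence converging to
  $K(z)g$.
\end{proof}

For the next lemma we need the $L^{2}$ case of the Stein--Weiss
inequality \cite{SW}:
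\begin{equation}\label{eq:SW}
  \bigl\||x|^{s-a}(|x|^{a-n}*h)\bigr\|_{L^{2}}
  \lesssim\||x|^{s}h\|_{L^{2}},
  \qquad 0<a<n,\quad a-\tfrac n2<s<\tfrac n2.
\end{equation}
(It follows from Schur's test with the function $|x|^{-n/2}$.)

\begin{lemma}\label{lem:zero}
  Under Assumption (L$_{0}$), the operator $I+K(0)$ is injective on
  $\dot Y^{*}$.
\end{lemma}

\begin{proof}
  Fix $s\in(\frac12,\frac n2)$ and let $Z$ be the Banach space with norm
  $\|h\|_{\dot Y^{*}}+\|r^{s}h\|_{L^{2}}$. From \eqref{eq:SW} with
  $a=1,2$ we get
  \begin{equation}\label{eq:decay}
    \|r^{s-1}D_{0}R_{0}(0)h\|_{L^{2}}\lesssim\|r^{s}h\|_{L^{2}},
  \end{equation}
  first for $h\in C_{c}^{\infty}$ and then, by density, for $h\in Z$.
  Let $\chi$ be the indicator function of $\{r\ge2^{N}\}$. By
  \eqref{eq:P}, \eqref{eq:PY}, \eqref{eq:R0} and \eqref{eq:decay}, the
  norm of $\chi K(0)$ is at most $C_{s}\sum_{j\ge N}b_{j}$, both on
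  $\dot Y^{*}$ and on $Z$. For large $N$ the operator $I+\chi K(0)$ is
  therefore invertible on both spaces.

  Suppose $g\in\dot Y^{*}$ and $g+K(0)g=0$. Then
  \begin{equation*}
    (I+\chi K(0))g=(1-\chi)g.
  \end{equation*}
  The right side belongs to $Z$, because it has bounded support and
  $s>\frac12$. This equation has a solution in $Z$ and only one solution
  in $\dot Y^{*}$, so $g\in Z$.

  The function $v=R_{0}(0)g$ lies in
  $H^{2}_{loc}(\R^{n}\setminus0)\cap H^{1}_{loc}$ and solves $Lv=0$. By
  \eqref{eq:decay} with $s=\frac n2-\sigma$, it satisfies \eqref{eq:res}
  for every $\sigma\in(0,1)$. As there is no resonance, $v=0$, and so
  $g=-\Delta v=0$.
\end{proof}

\begin{theorem}\label{the:small}
  Under Assumption (L$_{0}$) there are $k_{0}>0$ and $C$ such that
  \begin{equation}\label{eq:below}
    \|g\|_{\dot Y^{*}}\le C\|(I+K(z))g\|_{\dot Y^{*}}
  \end{equation}
  for all $g\in\dot Y^{*}$ and all $z\in\Cp$ with $|z|\le k_{0}^{2}$.
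\end{theorem}

\begin{proof}
  Otherwise there are $z_{m}\to0$ and unit vectors $g_{m}$ with
  $g_{m}+K(z_{m})g_{m}\to0$. By Lemma \ref{lem:compact}, a subsequence
  of $g_{m}$ converges to a unit vector $g$, and $g+K(0)g=0$. This
  contradicts Lemma \ref{lem:zero}.
\end{proof}

\section{The resolvent estimate at all frequencies}\label{sec:full}

\begin{proof}[Proof of Theorem \ref{the:main}]
  We first show that \eqref{eq:below} holds on all of $\Cp$. Take
  $k_{0}$ from Theorem \ref{the:small}, and let $|z|>k_{0}^{2}$,
  $\Im z>0$ and $g\in L^{2}\cap\dot Y^{*}$. Then $v=R_{0}(z)g\in H^{2}$
  and $g=(L-z)v-Pv$. By \eqref{eq:PY} and Theorem \ref{the:large},
  \begin{equation*}
    \|g\|_{\dot Y^{*}}\lesssim\|(L-z)v\|_{\dot Y^{*}}
    =\|(I+K(z))g\|_{\dot Y^{*}}
  \end{equation*}
  uniformly in $z$. This extends to all $g\in\dot Y^{*}$ by density, and
  to real $z$ by Lemma \ref{lem:compact}.

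  Now let $\Im z>0$, $f\in L^{2}\cap\dot Y^{*}$ and $v=R(z)f\in H^{2}$.
  We know that $D_{0}v\in\dot Y$, so $g=(-\Delta-z)v=f-Pv$ belongs to
  $L^{2}\cap\dot Y^{*}$. It satisfies $v=R_{0}(z)g$ and $(I+K(z))g=f$.
  Thus $I+K(z)$ has dense range. By \eqref{eq:below} it is invertible on
  $\dot Y^{*}$, with inverse bounded uniformly in $z$, and the required
  extension of $R(z)$ is
  \begin{equation*}
    R(z)=R_{0}(z)(I+K(z))^{-1}.
  \end{equation*}
  Estimate \eqref{eq:main} follows from \eqref{eq:R0} and
  \eqref{eq:single}.

  Finally, let $f\in\dot Y^{*}$ and $z_{m}\to\lambda\in\R$ with
  $\Im z_{m}>0$. The sequence $g_{m}=(I+K(z_{m}))^{-1}f$ is bounded and
  satisfies $g_{m}=f-K(z_{m})g_{m}$. By Lemma \ref{lem:compact} it is
  relatively compact, and each limit point $g$ solves
  $(I+K(\lambda))g=f$. By \eqref{eq:below} there is only one such $g$,
  and $\|g\|_{\dot Y^{*}}\lesssim\|f\|_{\dot Y^{*}}$. Hence
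  $g_{m}\to g$, and \eqref{eq:cont} gives
  $R(z_{m})f\to R_{0}(\lambda)g$ in $\dot X$. The limit satisfies
  \eqref{eq:main}, again by \eqref{eq:R0} and \eqref{eq:single}.
\end{proof}

\end{document}
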